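\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\liez}{\mathfrak{z}}
\newcommand{\SL}{\mathrm{SL}}
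\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Fixed loci of anti-holomorphic involutions]
{Fixed loci of anti-holomorphic involutions of Higgs bundle moduli spaces and their connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real structures on a compact Riemann surface and on a complex reductive group $G$ induce two anti-holomorphic involutions of the moduli space of $G$-Higgs bundles. We describe all their fixed points, including the singular ones. We prove that the fixed locus is connected if $G$ is semisimple and simply connected. More generally, it is connected in each invariant degree if $\pi_1(G)$ has odd order, and we count its components for a large class of reductive groups. Connectedness fails for $\PGL(2^k,\C)$, where the number of components can be exponential in the rank. This extends work of Biswas--Garc\'ia-Prada and of Schaffhauser--Scognamiglio.
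\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g\geq 2$, and let $G$ be a connected complex reductive group. The moduli space $\cM(G)$ of polystable $G$-Higgs bundles on $X$ is a disjoint union of pieces $\cM_d(G)$, indexed by the degree $d\in\pi_1(G)$. Anti-holomorphic involutions $\alpha$ of $X$ and $\sigma$ of $G$ determine two involutions
\begin{equation}\label{inv}
\iota(\alpha,\sigma)^\pm:\cM(G)\longrightarrow\cM(G),\qquad
(E,\varphi)\longmapsto(\alpha^*\sigma(E),\pm\alpha^*\sigma(\varphi)).
\end{equation}
Their fixed loci are the $(A,A,B)$- and $(A,B,A)$-branes studied in \cite{BS,BG}. For semisimple $G$, Biswas and Garc\'ia-Prada \cite[Proposition 4.1]{BG} showed that a regularly stable Higgs bundle is fixed exactly when it is pseudo-real, that is, when it carries a lift of $\alpha$ whose square is a central element of $G$.

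Here we study the whole fixed locus. For every $G$, we show that all fixed points are obtained by letting the square of the lift run over a finite list of conjugacy classes of $2$-power order (Theorem \ref{fixed}). We also show that the connected components correspond to those of the fixed locus in the moduli space of principal bundles (Theorem \ref{bundles}).

The main result is Theorem \ref{main}. For semisimple groups it says the following.

\smallskip
\emph{If $\pi_1(G)$ has odd order, in particular if $G$ is simply connected, then for every $\alpha$, every $\sigma$ and every invariant degree $d$, the fixed locus of $\iota(\alpha,\sigma)^\pm$ in $\cM_d(G)$ is non-empty and connected.}
\smallskip

\noindent
The many topological types of pseudo-real bundles are therefore all joined through singular points. For reductive groups, the theorem identifies the components with those for the torus $G/[G,G]$, under a condition on the real form of this torus.

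It is natural to expect connectedness for all semisimple groups, but this is false. For $\PGL(2,\C)$, odd degree and $\alpha$ without fixed points, there are exactly $2^g-1$ or $2^{g-1}$ components, according as $g$ is even or odd, and none contains a pseudo-real bundle (Theorem \ref{pgl2}). For $\PGL(n,\C)$ with $n=2^k\geq4$ there can be more than $2^{n-2}/n$ components in degree zero, already in genus two (Theorem \ref{pgln}). We do not obtain a general formula for the number of components when $\pi_1(G)$ has $2$-torsion.

The closest earlier work is that of Schaffhauser and Scognamiglio \cite{SS}. For $G=\GL(n,\C)$ and $\sigma(h)=\overline h$, they prove in every degree that the components of the fixed locus are distinguished by the determinant. Theorem \ref{main} contains their count when $\alpha$ has fixed points. It does not contain their count when $\alpha$ has none. Their strategy of joining topological types through strictly semistable bundles is also ours, with direct sums replaced by an argument on the fundamental alcove. For general $G$, Biswas, Garc\'ia-Prada and Hurtubise \cite{BGH1} classified pseudo-real bundles topologically and proved that each type has a connected moduli space of semistable bundles. In \cite{BGH2} they pass from Higgs bundles to principal bundles by a codimension count; our proof of Theorem \ref{bundles} instead adapts an argument of Simpson \cite[\S11]{Si}, which works at singular points. Genus one is treated in \cite{BCFG}.

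\section{$G$-Higgs bundles and lifts of the involution}

\subsection{Moduli spaces and Hitchin equations}

Let $K$ be the canonical bundle of $X$. The fixed set $X^\alpha$ consists of $r\geq0$ circles, called \textbf{ovals}. Choose a $\sigma$-stable maximal compact subgroup $U\subset G$, with conjugation $\tau$, and put $\theta=\sigma\tau$. Thus $\theta=\sigma$ on $U$.

The map $\varphi\mapsto\sqrt{-1}\varphi$ conjugates the two involutions in \eqref{inv}. We fix a sign and write $\iota$ for the corresponding one. It takes degree $d$ to degree $-\theta(d)$, and it depends only on the inner class of $\sigma$ \cite[\S4.1]{BG}. Let $\cN(G)\subset\cM(G)$ be the moduli space of semistable principal bundles, given by $\varphi=0$.

Let $P$ be a $C^\infty$ principal $U$-bundle of degree $d$. We identify connections on $P$ with holomorphic structures on the associated $G$-bundle. By the Hitchin--Kobayashi correspondence (see \cite[\S2.2]{BG}), $\cM_d(G)$ is homeomorphic to the space of gauge classes of solutions of
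\begin{equation}\label{hitchin}
F_A-[\varphi,\tau(\varphi)]=z\,\omega,\qquad \overline\partial_A\varphi=0.
\end{equation}
Here $z$ is central and determined by $d$, and the area form satisfies $\alpha^*\omega=-\omega$.

A \textbf{lift} of $\alpha$ is a smooth map $f:P\to P$ covering $\alpha$ with $f(pu)=f(p)\theta(u)$ for $u\in U$. It extends $\sigma$-equivariantly to the $G$-bundle, and acts on pairs $(A,\varphi)$, with the chosen sign on $\varphi$. This action preserves \eqref{hitchin} and induces $\iota$. Hence a point is fixed by $\iota$ if and only if a solution representing it is preserved by some lift. If $f^2=1$ we call $(P,f)$ a \textbf{real bundle}.

\subsection{Invariant holomorphic structures}

Let $Q\subset P$ be a reduction to a closed subgroup $H\subset U$, and let $\cA_Q$ be the complex affine space of connections on $Q$. If $H$ is connected, the \textbf{slope} of $Q$ is the integral of the component of the curvature in the center $\liez(\lieh)$. It does not depend on the connection. We call $Q$ \textbf{balanced} if its slope is central in $\lieg$. If $H$ is not connected, we apply this definition over a connected component of the finite cover $Q/H^0$ of $X$.

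The next lemma is a variant of \cite[Theorem 1.2]{BGH1}.

\begin{lemma}\label{conn}
Let $Q$ be balanced, and let $f$ be a lift which preserves $\cA_Q$ and whose square acts trivially on $\cA_Q$. The elements of $\cA_Q^f$ that define semistable $G$-bundles form a non-empty path connected set.
\end{lemma}

\begin{proof}
An element of $\cA_Q$ defines a semistable $G$-bundle if and only if the vector bundle $\mathcal V=Q\times^H\lieh^\C$ is semistable. Indeed, $\mathcal V$ is a direct summand of degree zero of the adjoint bundle, which gives one implication. For the other, pass to the cover and decompose $\lieg$ into irreducible $H^0$-modules. The associated bundles are semistable \cite{RR}, and have degree zero because $Q$ is balanced.

In a holomorphic family with surjective Kodaira--Spencer maps, the unstable locus is analytic of codimension at least two. In fact, let $\mathfrak p\subset\mathcal V$ be the part of the Harder--Narasimhan filtration with non-negative slopes. The stratum through an unstable point has normal space $H^1(X,\mathcal V/\mathfrak p)$ \cite[\S10]{AB}. Since $\mathcal V/\mathfrak p$ has negative degree, Riemann--Roch gives dimension at least $g\geq2$.

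Now $\cA_Q^f$ is a real form of $\cA_Q$. Any segment in it lies in an $f$-stable finite-dimensional complex affine subspace $B$ whose Kodaira--Spencer maps are surjective along the segment. In a small convex neighborhood of the segment in $B^f$, the unstable locus is real analytic of codimension at least two. Its complement is dense and path connected.
\end{proof}

We denote by $C(Q,f)$ the connected component of $\cN(G)^\iota$ that contains the image of this set.

\section{Conjugations and twisted conjugacy classes}\label{lie}

\subsection{Choice of the conjugation}\label{choice}

Let $\tU$ be the universal cover of $U'=[U,U]$. Choose a maximal torus $T\subset U$, and let $\tT\subset\tU$ be the corresponding torus, with Lie algebra $\mathfrak t$. Normalize $\exp:\mathfrak t\to\tT$ so that its kernel is the coroot lattice $\Lambda$. Let $\beta_i$ be the simple roots, $\varpi_i$ the fundamental weights, and $\Delta\subset\mathfrak t$ the closed fundamental alcove. We use the same notation for elements of $\tU$ and their images in $U$.

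In this section and in Section \ref{components} we choose $\sigma$ in its inner class so that
\begin{itemize}
\item $\theta$ preserves $T$ and permutes the simple roots;
\item $\theta$ acts by $-1$ on the root space of each $\theta$-fixed simple root.
\end{itemize}
To achieve this, compose the pinned automorphism in the class of $\theta$ with the element of the adjoint torus on which all simple roots equal $-1$.

Put $V=\mathfrak t^\theta$. For $y\in V$, consider the element
$$\phi(y)=\exp(y/2)\,\theta$$
of the coset $\tU\theta$ of $\tU\rtimes\Z/2\Z$. Its square is $\exp y$. Call $y$ \textbf{regular} if the centralizer of $\phi(y)$ has Lie algebra $V$. We use three classical facts.
\begin{enumerate}
\item[(F1)] The fixed group of any automorphism of $\tU$ is connected \cite[Theorem 3.4]{Bo}.
\item[(F2)] The non-regular points of $V$ form a locally finite union of hyperplanes. The closure of each component of the complement maps bijectively, by $\phi$, onto the set of $\tU$-conjugacy classes in $\tU\theta$ \cite{dS,MW}.
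\item[(F3)] If $H$ is compact and connected, and $\theta$ preserves a maximal torus $T$ and a Weyl chamber of $H$, then every element of $H\theta$ is $H$-conjugate to an element of $T\theta$ \cite{dS}.
\end{enumerate}

\subsection{Classes stable under a central element}

Let $c$ be a central element of $\tU$ with $\theta(c)=c^{-1}$. Let $I$ index the $\theta$-fixed simple roots with $\varpi_i(c)=-1$, and put
$$V_c=\{y\in V\;:\;\beta_i(y)=0\text{ for all }i\in I\},\qquad F_c=\Delta\cap V_c .$$
Then $F_c$ is a product of simplices, one for each $\theta$-orbit of simple factors of $\tU$. Let $\cW_c$ be the group generated by the reflections of $V_c$ in the walls of $F_c$. The following lemma is modeled on the theory of almost commuting pairs \cite{BFM}; part (3) uses the familiar longest-element argument of Howlett and Lusztig.

\begin{lemma}\label{normal}\
\begin{enumerate}
\item There is an element $e_c\in\tU$ which centralizes $V_c$ and satisfies $\theta(e_c)=ce_c$.
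\item If $\phi\in\tU\theta$ is conjugate to $c\phi$, then it is conjugate to $\phi(y)$ for some $y\in V_c$.
\item Each element of $\cW_c$ is the restriction of an element of the affine Weyl group of $\tU$, and $V_c=\cW_cF_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $c=\prod_i\beta_i^\vee(\varpi_i(c))$. The values $\varpi_i(c)$ are $\pm1$ at fixed nodes, and are mutually inverse at exchanged nodes. Hence
$$c=\exp(\gamma/2)\,t\,\theta(t)^{-1},\qquad\text{where }\gamma=\sum_{i\in I}\beta_i^\vee\text{ and }t\in\tT.$$
Since $c$ is central,
\begin{equation}\label{even}
\beta(\gamma)\in2\Z\quad\text{for every $\theta$-fixed root }\beta .
\end{equation}
No two nodes of $I$ are adjacent. Otherwise a component of $I$ would have two end nodes, and by \eqref{even} each would be the long end of a double bond. This is impossible in a connected Dynkin diagram.

(1) For $i\in I$, represent the reflection in $\beta_i$ by the exponential $n_i$ of an element of the real root space. Then $n_i^2=\exp(\beta_i^\vee/2)$ and $\theta(n_i)=n_i^{-1}$, and the $n_i$ commute. The element $e_c=(\prod_{i\in I}n_i)\,t^{-1}$ has the required properties.

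(2) Let $w_I$ be the product of the reflections in the $\beta_i$, $i\in I$. Its fixed space in $V$ is $V_c$. From $e_c^{-1}\phi(y)e_c=c\phi(w_Iy)$ we see that $c\phi(y)$ is conjugate to $\phi(w_Iy)$ for all $y\in V$. In particular $w_I$ preserves regularity.

A generic $y_1\in V_c$ is regular. Indeed, the roots of the centralizer of $\exp y_1$ are the $\pm\beta_i$ with $i\in I$, and $\phi(y_1)$ acts by $-1$ on their root spaces. So $w_I$ preserves the component of the regular set containing $y_1$. By (F2), for $y$ in the closure of that component, $\phi(y)$ is conjugate to $c\phi(y)$ only if $w_Iy=y$.

(3) A wall of $F_c$ is given by a $\theta$-orbit $\kappa$ of nodes of the affine diagram, outside $I$, with $I\cup\kappa$ of finite type. The longest element $w$ for $I\cup\kappa$ commutes with $\theta$. It sends the affine simple roots in $I\cup\kappa$ to their negatives, up to a permutation $o$ that commutes with $\theta$.

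We claim that $o(I)=I$. If $\kappa$ has two elements, then $I$ is the set of $\theta$-fixed nodes of $I\cup\kappa$, and the claim is clear. If $\kappa$ has one element, then \eqref{even} shows that $w\gamma\equiv\gamma$ modulo twice the lattice spanned by the coroots of $I\cup\kappa$. These coroots are linearly independent, so the claim follows again.

Thus $w$ preserves $V_c$ and acts on it as the reflection in the given wall. In particular the orbits of $\cW_c$ are discrete. In each orbit, a point nearest to a given interior point of $F_c$ lies in $F_c$.
\end{proof}

\section{Fixed points of the involutions}

In this section $G$ and $\sigma$ are arbitrary.

\subsection{Pseudo-real structures with non-central square}

\begin{definition}
Let $s\in U$. A $G$-Higgs bundle $(E,\varphi)$ is $(\alpha,\sigma,s,\pm)$-\textbf{pseudo-real} if there is an anti-holomorphic map $f:E\to E$ covering $\alpha$, such that $f(eh)=f(e)\sigma(h)$ for $h\in G$, $f(\varphi)=\pm\varphi$, and $f^2$ is conjugate to $s$ in every fiber.
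\end{definition}

For $s$ central of order at most two, this is the notion used in \cite{BG}. In general, $f^2$ reduces the Higgs bundle to the centralizer of $s$.

The centralizers $Z_U(u)$, $u\in U$, form finitely many conjugacy classes. Let $N$ be the least common multiple of the exponents of the component groups of their centers, and let $\ell$ be the largest power of two dividing $2N$.

\begin{theorem}\label{fixed}
The fixed locus of $\iota(\alpha,\sigma)^\pm$ in $\cM(G)$ consists of the polystable Higgs bundles that are $(\alpha,\sigma,s,\pm)$-pseudo-real for some $s$ in the finitely many conjugacy classes of $U$ with $s^\ell=1$.
\end{theorem}

\begin{proof}
Such Higgs bundles are clearly fixed. Conversely, let a lift $f$ preserve a solution $(A,\varphi)$. Then $f^2$ is parallel, of some conjugacy class $s$, and $(A,\varphi)$ reduces to $Z_U(s)$. The center $C$ of $Z_U(s)$ therefore acts by gauge transformations preserving $(A,\varphi)$, with $s$ acting as $f^2$.

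This group of gauge transformations is canonically attached to $f^2$. So conjugation by $f$ induces an involution $u\mapsto u^*$ of $C$, fixing $s$. Since $s^N\in C^0$, the element $s^{2N}=s^N(s^N)^*$ lies in the torus $\{uu^*:u\in C^0\}$. Choose $u$ in this torus with $u^{4N}=s^{-2N}$. Then $(fu)^2=su^2$ has order dividing $2N$. The odd power $(fu)^{2N/\ell}$ is the required lift.
\end{proof}

For $\GL(n,\C)$ we have $\ell=2$. With $\sigma(h)=\overline h$, this is the known decomposition into a real and a quaternionic summand (see \cite[\S2.2]{SS}).

\subsection{Reduction to principal bundles}

\begin{theorem}\label{bundles}
The inclusion $\cN(G)^\iota\subset\cM(G)^\iota$ induces a bijection on connected components.
\end{theorem}

\begin{proof}
\emph{Injectivity.} Represent $x\in\cM(G)^\iota$ by a solution $(A,\varphi)$. Let $S$ be its stabilizer in the gauge group, and $\widehat S$ its stabilizer in the group of gauge transformations and lifts. The elements of $S$ are parallel, so they define a reduction $Q$ to the centralizer $H$ of $S$. The space $\cA_Q$ consists of the $S$-invariant connections. The pair $(A,\varphi)$ reduces to $Q$, and $[\varphi,\tau(\varphi)]$ has no component in $\liez(\lieh)$. By \eqref{hitchin}, $Q$ is balanced.

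By Lemma \ref{conn}, the semistable $\widehat S$-invariant connections determine one component $C(x)$ of $\cN(G)^\iota$. By the slice theorem, a fixed point $x'$ near $x$ has a representative whose stabilizer is contained in $\widehat S$. Hence $C(x')=C(x)$. So $x\mapsto C(x)$ is locally constant, and $x\in C(x)$ when $x\in\cN(G)^\iota$. This proves injectivity.

\emph{Surjectivity.} Scaling the Higgs field gives a $\C^*$-action with $\iota(\lambda x)=\overline\lambda\iota(x)$. Limits as $\lambda\to0$ exist, since the Hitchin map is proper. Embed the normal quasiprojective variety $\cM_d(G)$ equivariantly in a projective space \cite{Su}. Each $\C^*$-fixed point then has a weight, from a finite set. If a non-constant orbit has both limits, the limit at $0$ has smaller weight than the limit at $\infty$.

A component $\mathcal C$ of $\cM_d(G)^\iota$ is closed and stable under $\R_{>0}$, so it contains $\C^*$-fixed points. Let $x=(E,\varphi)$ be one of least weight. Suppose that $\varphi\neq0$.

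Let $\liel\subset E(\lieg)$ be the direct summand of invariants of the reductive group $\Aut(E,\varphi)$. The automorphisms $u$ of $E$ with $u\varphi=\lambda\varphi$ for some $\lambda$ form an extension of $\C^*$ by $\Aut(E,\varphi)$. Hence $\C^*$ acts on $\liel$, giving a grading $\liel=\bigoplus\liel_j$ with $\varphi\in H^0(X,\liel_1\otimes K)$. A lift $f$ preserving $(E,\varphi)$ normalizes this extension and conjugates $\lambda$. It therefore preserves each $\liel_j$, and $f^2$ acts trivially on $\liel$.

Let $k\geq1$ be the top weight. Then $[\liel_k,\varphi]=0$, so semistability gives $\deg\liel_k\leq0$. By Riemann--Roch, $H^1(X,\liel_k)\neq0$. Choose an $f$-invariant form $\psi\in\Omega^{0,1}(\liel_k)$ with non-zero class, and let $E_t$ have holomorphic structure $\overline\partial_E+t\psi$. Then $(E_t,\varphi)$ is a Higgs bundle, isomorphic to $(E_{\lambda^kt},\lambda\varphi)$. It is semistable for small $t$, and hence for all $t$. Let $x_t$ be its point in the moduli space.

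We have $x_t\in\mathcal C$ for real $t$, and $\lambda^{-1}x_1=x_{\lambda^k}$ tends to $x$ as $\lambda\to0$. By minimality of the weight, the orbit of $x_1$ is constant. So $x_t=x$ for all $t$.

Now $\Aut(E,\varphi)\subset\Aut(E_t,\varphi)$. A semistable object that is not polystable has an automorphism group of smaller dimension than its associated polystable object, because the orbit of the latter lies in the boundary of its orbit. Hence $(E_t,\varphi)\cong(E,\varphi)$ for all $t$. The Kodaira--Spencer class $[\psi]\in H^1(X,E(\lieg))$ must then vanish. This is impossible, since $\liel_k$ is a direct summand of $E(\lieg)$. Thus $\varphi=0$.
\end{proof}

\section{Connected components}\label{components}

\subsection{The main theorem}

Put $G^\ab=G/[G,G]$ and $D=U/U'$. The fixed group of $\sigma$ in $G^\ab$ has the form
$$(\R^*)^a\times\mathrm U(1)^b\times(\C^*)^{k}.$$
Put $\nu=r-1$ if $r\geq1$. If $r=0$, put $\nu=0$ for even $g$ and $\nu=1$ for odd $g$.

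\begin{theorem}\label{main}
Suppose that $\pi_1(G)$ has no element of order two, and that one of the following holds:
\begin{center}
{\rm(C)}\ \ $a=0$;\qquad\qquad {\rm(S)}\ \ $b=0$ and $r\geq1$.
\end{center}
Let $d\in\pi_1(G)$ satisfy $\theta(d)=-d$, and let $\overline d$ be its image in $\pi_1(G^\ab)$. Then
$$\pi_0\big(\cM_d(G)^\iota\big)\longrightarrow\pi_0\big(\cM_{\overline d}(G^\ab)^\iota\big)$$
is a bijection, and both sets have $2^{(a+b)\nu}$ elements.

In particular, if $G$ is semisimple and $\pi_1(G)$ has odd order, then $\cM_d(G)^\iota$ is non-empty and connected.
\end{theorem}

We keep these hypotheses until the end of the proof, and choose $\theta$ as in Section \ref{choice}. By Theorem \ref{bundles} we may replace $\cM$ by $\cN$.

Cohomology of a group with involution $\theta$ will mean cohomology of $\Z/2\Z$. Condition (C) says that $D^\theta$ is connected, and $b=0$ says that $H^1(D)=0$. The kernel $\pi$ of $\tU\to U'$ is the torsion of $\pi_1(G)$. It has odd order, so $H^1(\pi)=H^2(\pi)=0$.

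Since $\theta$ permutes a basis of $\Lambda$, we have $H^1(\Lambda)=0$. It follows that $T'=T\cap U'$ has $H^2(T')=0$, and that every class in $H^1(T')$ is represented by some $\exp(\lambda/2)$ with $\lambda\in\Lambda^\theta$. In particular $H^1(T)\to H^1(D)$ is onto. Fix a set $\mathfrak M$ of elements $m\in T$ with $m\theta(m)=1$ that maps bijectively onto $H^1(D)$. In case (S) take $\mathfrak M=\{1\}$.

\subsection{Admissible triples and their local models}

The group $U$ acts on $\tU$ by conjugation. For $y\in\Delta^\theta$, let $H_y\subset U$ be the stabilizer of $\exp y\in\tU$. It is connected by (F1). The affine simple roots vanishing at $y$ give a basis of its root system, which $\theta$ preserves.

\begin{definition}
An \textbf{admissible triple} $(P,f,\bs)$ over $y\in\Delta^\theta$ consists of a $U$-bundle $P$ of degree $d$, a lift $f$, and an $f$-invariant section $\bs$ of $P\times^U\tU$ with image $f^2$. We require that $\bs$ is everywhere conjugate to $\exp y$, and that the $H_y$-reduction $Q=\{p:\bs(p)=\exp y\}$ is balanced.
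\end{definition}

Here $f(Q)=Q$, and $f^2$ acts on $Q$ by a central element of $H_y$. So a triple determines the component $C(Q,f)$. It also induces a real $D$-bundle $(\overline P,\overline f)$, where $\overline P=P/U'$.

\begin{lemma}\label{start}
Let $x\in\cN_d(G)^\iota$ be represented by a connection $A$ on $P$ solving \eqref{hitchin}. Let $f_0$ be a lift preserving $A$, with $\overline f_0^{\,2}=1$. Then there is an admissible triple $(P,f,\bs)$ with $\overline f=\overline f_0$ and $x\in C(Q,f)$. It can be chosen over a point $y$ that vanishes on each simple factor not stable under $\theta$.
\end{lemma}

\begin{proof}
The closure $B$ of the group generated by $f_0^2$ consists of parallel gauge transformations with values in $U'$. The group $B\cup f_0B$ is a compact abelian Lie group, so $f_0B$ contains an element of finite order. An odd power $f$ of that element has order a power of two.

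Since $\pi$ has odd order, $f^2$ has a unique preimage $\bs$ of $2$-power order. By uniqueness, $\bs$ is parallel and $f$-invariant. For each pair of factors exchanged by $\theta$, the components $\bs_1,\bs_2$ of $\bs$ are exchanged by $f$. Replace $f$ by $f\bs_1^{-1}$ and $\bs$ by $\bs\,\bs_1^{-1}\bs_2^{-1}$.

The conjugacy class of $\bs$ is $\theta$-stable, so it is represented by a point $y\in\Delta^\theta$. The connection $A$ reduces to $Q$ and has central curvature. Hence $Q$ is balanced and $x\in C(Q,f)$.
\end{proof}

For $m\in\mathfrak M$, $e\in U$ and $y'\in V$, let $\mathsf M(m,e,y')$ be the bundle over a circle obtained by gluing the ends of $[0,1]\times U$ by left multiplication by $e$, with
$$f(t,u)=\big(t,\,m\exp(y'/2)\theta(u)\big),\qquad \bs(t,1)=\exp y'.$$
This is well defined when $e$ commutes with $m\phi(y')$ and fixes $\exp y'\in\tU$.

\begin{lemma}\label{model}
Over each oval, an admissible triple over $y$ is isomorphic to $\mathsf M(m,e,wy)$. Here $y\in F_c$ and $w\in\cW_c$ for some central $c\in\tU$ with $\theta(c)=c^{-1}$, and
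\begin{itemize}
\item in case {\rm(C)}, $c=1$ and $e=1$;
\item in case {\rm(S)}, $m=1$, and $e\in U^\theta$ centralizes $V_c$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $H=H_y$. For $p\in Q$ over the oval, write $f(p)=ph$ and $\phi_p=h\theta\in H\theta$. Then $\phi_p^2=\exp y$ in $U$, and changing $p$ in its fiber conjugates $\phi_p$ by $H$. By (F3) we may conjugate $\phi_p$ to some $t\theta$ with $t\in T$. Then $t\exp(-y/2)$ is a cocycle. After a further conjugation by $T$, we obtain
$$\phi=m\phi(y'),\qquad m\in\mathfrak M,\quad y'\in y+\Lambda^\theta.$$
Only finitely many conjugacy classes arise, so the class is constant along the oval. The points with $\phi_p=\phi$ form a principal bundle under the centralizer $H^\phi$. This identifies the triple over the oval with $\mathsf M(m,e,y')$, where $e\in H^\phi$ may be moved freely in its connected component.

Write $e=z\tilde e$, with $z$ in the connected center of $U$ and $\tilde e\in\tU$. Then $\phi\tilde e\phi^{-1}=c\tilde e$ with $c$ central. Since $\tilde e$ commutes with $\exp y'$, we have $\theta(c)c=1$.

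In case (C), multiply $e$ by an element of the identity component of the $\theta$-fixed part of the center, so that $e\in U'$. We may then take $z=1$, and so $c\in\pi$. Since $H^1(\pi)=0$, another choice of $\tilde e$ gives $c=1$. By (F1), $e$ can be moved to $1$.

In case (S), $\phi(y')$ is conjugate in $\tU\theta$ to $c\phi(y')$. By Lemma \ref{normal}(2), a change of frame makes $y'\in V_c$. Now $e_c^{-1}\tilde e$ commutes with $\phi(y')$. By (F1), $e$ can be moved to $ze_c$. This element commutes with $\phi(y')$ and centralizes $V_c$, so it is fixed by $\theta$.

In both cases, Lemma \ref{normal}(3) gives $y'=wy''$ with $w\in\cW_c$ and $y''\in F_c$. As $\exp y''$ is conjugate to $\exp y$, and both points lie in $\Delta$, we have $y''=y$.
\end{proof}

\subsection{Moving the square of the lift}

Consider an admissible triple over $y$. Let $\mathsf M(m_i,e_i,w_iy)$, with $w_i\in\cW_{c_i}$, be models as in Lemma \ref{model} over the ovals $i=1,\dots,r$.

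\begin{proposition}\label{move}
Let $v\in\Delta^\theta$ be obtained from $y$ by replacing its coordinate in one $\theta$-stable simple factor by a $\theta$-fixed vertex of the alcove of that factor. Assume that $v\in F_{c_i}$ for all $i$. Then there is an admissible triple $(P,f',\bs')$ over $v$, with models $\mathsf M(m_i,e_i,w_iv)$, which has the same $\overline f$ and determines the same component of $\cN(G)^\iota$.
\end{proposition}

\begin{proof}
Put $H=H_y$ and $\xi=v-y$. The centralizer $L$ of $\xi$ in $H$ is connected and contained in $H_v$. A point of $Q/L$ is an element $\eta$ of the adjoint bundle such that $(\bs,\eta)$ is conjugate to $(\exp y,\xi)$. The lift $f$ acts on $Q/L$ as an involution.

In the model over the $i$-th oval, take the constant element $\eta=w_iv-w_iy\in V_{c_i}$. It is fixed by $e_i$, $m_i$ and $\theta$. By Lemma \ref{normal}(3), it defines an invariant section of $Q/L$ over that oval. The surface $X$ is obtained from $X^\alpha$ by attaching pairs of cells of dimension at most two, exchanged by $\alpha$. The flag manifold $H/L$ is connected and simply connected. So the section extends equivariantly over $X$, and gives an $f$-invariant reduction $Q_L\subset Q$ to $L$.

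We claim that $Q_L$ is balanced. Its slope $\mu$ satisfies $\theta(\mu)=-\mu$, because $\alpha$ reverses orientation. The basis of roots of $L$ is that of $H$ with at most one node removed, namely the node of the chosen vertex. Therefore
$$\liez(\liel)=\liez(\lieh)+\R\xi .$$
Since $\theta(\xi)=\xi$, it follows that $\mu\in\liez(\lieh)$. The projection of $\mu$ to $\liez(\lieh)$ is the slope of $Q$. So the two slopes agree, proving the claim.

For $p\in Q_L$, define
$$f'(p)=f(p)\exp(\xi/2),\qquad\bs'(p)=\exp v,$$
and extend equivariantly to $P$. This is possible because $\xi$ is central in $\liel$. The new reduction $Q'=Q_L\cdot H_v$ is balanced, so we obtain an admissible triple over $v$. It has the stated models and the same $\overline f$. The lifts $f$ and $f'$ act in the same way on $\cA_{Q_L}$. By Lemma \ref{conn},
$$C(Q,f)=C(Q_L,f)=C(Q_L,f')=C(Q',f').\qedhere$$
\end{proof}

Call a real bundle \textbf{standard} if over each oval it has a frame in which $f$ is given by $m\theta$ with $m\in\mathfrak M$.

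\begin{proposition}\label{standard}
Given a triple as in Lemma \ref{start}, there is a standard real structure $f'$ on $P$ with $\overline{f'}=\overline f$ and $C(P,f')=C(Q,f)$.
\end{proposition}

\begin{proof}
The origin is a $\theta$-fixed vertex and belongs to every $F_c$. Applying Proposition \ref{move} to each $\theta$-stable factor, we reach a triple over $0$. This is a real bundle, with models $\mathsf M(m_i,e_i,y_i)$, where $y_i=w_i0\in\Lambda^\theta$. We now remove the $y_i$, one $\theta$-orbit of simple factors at a time.

Call a $\theta$-fixed simple root $\beta_j$ \emph{good} if $\varpi_j(c_i)=1$ for all $i$. Suppose that the factor has a good root. The corresponding non-zero vertex $v_j$ then lies in every $F_{c_i}$. Fix an oval $i$, and let $\varrho$ be one of the generating reflections of $\cW_{c_i}$ in this factor. Every wall of a simplex contains at least one of two given vertices, so $\varrho$ fixes $0$ or $v_j$.

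If $\varrho$ fixes $0$, we may replace $w_i$ by $w_i\varrho$ at once. If it fixes $v_j$, use Proposition \ref{move} to go to $v_j$, replace $w_i$ by $w_i\varrho$ there, and use the proposition again to return to $0$. The models over the other ovals come back unchanged. By repeating this, we make the coordinate of every $y_i$ in this factor zero.

Now suppose that there is no good root. In case (C), there is then no fixed simple root. In case (S) there is at most one, for the following reason. For a $\theta$-stable factor not of type $A$, the dominant short root is a $\theta$-fixed fundamental weight that is trivial on the center, so it gives a good root. For type $A_n$ with $n\geq2$ and $\theta$ trivial on the diagram, the $c_i$ have square one in this factor, so $\beta_2$ is good. Only $A_1$, the outer case of $A_n$, and exchanged pairs of factors remain.

The coordinate $\lambda$ of $y_i$ is therefore congruent modulo $(1+\theta)\Lambda$ to $0$, or in case (S) possibly to $\beta_j^\vee$ for the unique fixed node $j$. Changing $\lambda$ by $(1+\theta)\Lambda$ conjugates $\phi(\lambda)$ by an element of $\tT$, which commutes with $m_i$. Also $\phi(\beta_j^\vee)=n_j^{-1}\theta n_j$, with $n_j$ as in the proof of Lemma \ref{normal}. So a change of frame in this factor removes $\lambda$.
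\end{proof}

\subsection{Standard real bundles and proof of the theorem}

\begin{proposition}\label{unique}
Every real $D$-bundle of degree $\overline d$ is induced by a standard real $U$-bundle of degree $d$, which is unique up to isomorphism.
\end{proposition}

\begin{proof}
\emph{Existence.} Over an oval, a real $D$-bundle is given by a class in $H^1(D)$ and an element of $\pi_0(D^\theta)$. In case (C) it is induced by some $\mathsf M(m,1,0)$.

In case (S), lift the given element of $D^\theta$ to an element $z$ of the connected center. Since $H^2(\pi)=0$, the element $z\theta(z)^{-1}$ is the image of a central $c\in\tU$ with $\theta(c)=c^{-1}$. Then $ze_c\in U^\theta$, and $\mathsf M(1,ze_c,0)$ induces the given bundle.

These choices extend over the remaining pairs of cells, because $U'$ is connected. The degree of the resulting real bundle differs from $d$ by an anti-invariant element of $\pi$. Write this element as $\mu-\theta(\mu)$ with $\mu\in\pi$. Regluing along a disc and its image under $\alpha$, by a loop of class $\pm\mu$ and its conjugate, corrects the degree.

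\emph{Uniqueness.} Take two such bundles. Over each oval they have the same $\phi=m\theta$. The group $(U')^\phi$ is connected, by (F1) and $H^1(\pi)=0$. Hence $\pi_0(U^\phi)\to\pi_0(D^\theta)$ is injective, and the bundles are isomorphic over the ovals.

An isomorphism extends equivariantly to the complement of a small disc and its image under $\alpha$. Let $\lambda\in\pi_1(U)$ be the obstruction on the first disc. The obstruction on the second is $-\theta(\lambda)$. Since the degrees agree, $\theta(\lambda)=\lambda$.

If $r\geq1$, we can twist the isomorphism along an oval by any loop in $T^\theta\subset U^\phi$. This changes $\lambda$ by the class of the loop. The map $\pi_1(T)^\theta\to\pi_1(U)^\theta$ is onto because $H^1(\Lambda)=0$. So we can make $\lambda=0$.

If $r=0$, the obstruction is the class of $\lambda$ in
$$H^2(X/\alpha;\pi_1(U))=\pi_1(U)/(1+\theta)\pi_1(U),$$
where the coefficients are twisted by $\theta$. Its image for the group $D$ vanishes by hypothesis. Since $\pi$ has odd order, the map
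$$\pi_1(U)^\theta/(1+\theta)\pi_1(U)\longrightarrow\pi_1(D)^\theta/(1+\theta)\pi_1(D)$$
is injective. So the obstruction vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A point of $\cN(G^\ab)^\iota$ is preserved by a lift $\overline f$, unique up to $D$, whose square is a constant in $D^\theta$. This constant has the form $u\theta(u)$. In case (C) this holds because $D^\theta$ is connected, and in case (S) by evaluation at a point of an oval. So we can arrange that $\overline f^{\,2}=1$.

The invariant connections of constant curvature on a real $D$-bundle sweep out a coset of the identity component of the group $\cN_0(G^\ab)^\iota$. Thus each component $\overline C$ of $\cN_{\overline d}(G^\ab)^\iota$ is swept out by one real $D$-bundle $(\overline P,\overline f)$. Let $(P_0,f_0)$ be the standard real bundle given by Proposition \ref{unique}. The component $C(P_0,f_0)$ lies over $\overline C$.

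Now let $x\in\cN_d(G)^\iota$ be any point over $\overline C$. The connected center of $U$ maps onto $D$. So $x$ is preserved by a lift that induces a real $D$-bundle isomorphic to $(\overline P,\overline f)$. By Lemma \ref{start} and Propositions \ref{standard} and \ref{unique}, $x$ lies in $C(P_0,f_0)$. This proves the bijection.

It remains to count the components for $G^\ab$. A factor $\R^*$ contributes the real points of a Picard variety, which have $2^{r-1}$ components in every degree when $r\geq1$ \cite{GH}. A factor $\C^*$ contributes a whole Picard variety, which is connected. A factor $\mathrm U(1)$ has degree zero, and contributes the fixed locus of the negative of the real structure of the Jacobian. Since $\alpha^*$ has trace zero on $H^1(X,\Z)$, that lattice has equally many trivial and sign summands. So this locus has as many components as the real Jacobian, namely $2^\nu$ \cite{GH}.
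\end{proof}

Under the correspondence with representations, the two involutions become $\rho\mapsto\sigma\circ\rho\circ\alpha_*$ and $\rho\mapsto\theta\circ\rho\circ\alpha_*$ \cite[\S\S4.2--4.3]{BG}. We obtain the following.

\begin{corollary}
If $G$ is semisimple and simply connected, both of these involutions of the character variety $\Hom^+(\pi_1(X),G)/G$ have connected fixed locus.
\end{corollary}

\begin{remark}
Theorem \ref{main} gives $2^{r-1}$ components for both inner classes of real forms $\GL(n,\R)$ and $\mathrm U(p,q)$ when $r\geq1$, the first of these counts being due to \cite{SS}. The condition $r\geq1$ in (S) cannot be omitted: for $\GL(2,\C)$ with $\sigma(h)=\overline h$ and $r=0$, the map in the theorem need not be onto \cite{SS}.
\end{remark}

\section{Projective linear groups}

We show that Theorem \ref{main} fails when $\pi_1(G)$ is allowed to have $2$-torsion. Let $G=\PGL(n,\C)$ and $\sigma=\tau$. Then $\cN(G)=\Hom(\pi_1(X),\PU(n))/\PU(n)$, and $\iota$ acts by $\rho\mapsto\rho\circ\alpha_*$. By Theorem \ref{bundles}, it suffices to count components in this compact space.

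\subsection{Curves without real points}

For $n=2$ there is only one inner class of conjugations, so the choice $\sigma=\tau$ is no restriction.

\begin{theorem}\label{pgl2}
If $r=0$, then $\cM_1(\PGL(2,\C))^\iota$ has exactly $2^g-1$ components for even $g$, and exactly $2^{g-1}$ for odd $g$. It contains no pseudo-real Higgs bundle in the sense of \cite{BG}.
\end{theorem}

\begin{proof}
Put $\Sigma=X/\alpha$. The center of $G$ is trivial, so a pseudo-real bundle is topologically pulled back from $\Sigma$, and has even degree. This proves the last assertion.

As in the orientation-preserving case \cite{An}, a representation $\rho$ in $\PU(2)=\SO(3)$ is fixed exactly when it extends to a representation $\widehat\rho$ of the fundamental group of the mapping torus $Y=(X\times S^1)/(\alpha,-1)$. This is a principal circle bundle $p:Y\to\Sigma$, and
$$\pi_1(Y)=\langle\gamma_1,\dots,\gamma_{g+1},\zeta\mid\zeta\text{ central},\ \gamma_1^2\cdots\gamma_{g+1}^2=\zeta^{g+1}\rangle .$$
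The subgroup $\pi_1(X)$ is the kernel of the map to $\Z$ given by $\gamma_j\mapsto1$, $\zeta\mapsto2$.

Put $s=\widehat\rho(\zeta)$. Define $\epsilon\in H^1(\Sigma,\Z/2\Z)$ by letting $(-1)^{\epsilon(\gamma)}$ be the commutator of preimages of $\widehat\rho(\gamma)$ and $s$ in $\mathrm{SU}(2)$. Evaluating on the tori over loops in $\Sigma$ shows that $\epsilon=p_*w_2(\widehat\rho)$. The fiber $X\subset Y$ is Poincar\'e dual to $p^*w_1$, where $w_1=w_1(\Sigma)$. Hence
\begin{equation}\label{w2}
\langle w_2(\rho),[X]\rangle=\langle\epsilon\cup w_1,[\Sigma]\rangle=\sum_j\epsilon(\gamma_j).
\end{equation}

Suppose that the degree is odd. Then $\epsilon\neq0$, so $s$ has order two, $\widehat\rho$ takes values in its centralizer $\mathrm O(2)$, and $\epsilon$ is the determinant character. The image of $\rho$ lies in no circle subgroup, since $\rho$ does not lift to $\mathrm{SU}(2)$. In particular $\epsilon\neq w_1$, and the centralizer of $\rho$ is $\langle s\rangle$ or a Klein four-group.

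Any other extension of $\rho$ replaces $f=\widehat\rho(\gamma_1)$ by $ft$, with $t$ in this centralizer. It replaces $s$ by $s(f^{-1}tf)t$, which lies in $\{1,s\}$, and cannot be $1$. So $\rho$ determines $s$, and hence the pullback of $\epsilon$ to $X$. Let $Z_\epsilon$ be the compact set of classes having an extension with invariant $\epsilon$. We have shown that $Z_\epsilon$ can meet $Z_{\epsilon'}$ only if $\epsilon'\in\{\epsilon,\epsilon+w_1\}$.

Take any $\epsilon\neq w_1$ for which the sum in \eqref{w2} is odd. Up to conjugacy, the corresponding $\widehat\rho$ send $\gamma_j$ to an arbitrary reflection if $\epsilon(\gamma_j)=1$, and to a rotation $t_j$ otherwise, subject only to $(\prod t_j)^2=s^{g+1}$. At least one rotation occurs, so there are two connected families, one for each value of $\prod t_j$. For even $g$ they are exchanged by conjugation by a reflection. For odd $g$ the number of rotations is odd. The families are then exchanged by multiplying every $\widehat\rho(\gamma_j)$ by $s$, which does not change $\rho$. So $Z_\epsilon$ is non-empty and connected.

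There are $2^g$ classes $\epsilon$ with odd sum, and the sum for $w_1$ is $g+1$. If $g$ is even, we must exclude $w_1$, and no two of the others differ by $w_1$. This gives $2^g-1$ components.

If $g$ is odd, the classes come in pairs $\epsilon,\epsilon+w_1$. For a reflection $q$, the representations $\gamma_j\mapsto q^{\epsilon(\gamma_j)}$ and $\gamma_j\mapsto q^{\epsilon(\gamma_j)+1}$, both with $\zeta\mapsto s$, agree on $\pi_1(X)$. So $Z_\epsilon$ meets $Z_{\epsilon+w_1}$, and there are $2^{g-1}$ components.
\end{proof}

\subsection{Curves with real points}

The next result shows that, even for a fixed curve with real points and in degree zero, the number of components has no polynomial bound in the order of $\pi_1(G)$.

\begin{theorem}\label{pgln}
Suppose that $X^\alpha$ is a single circle which separates $X$. Let $n\geq4$ be a power of two, and let $\sigma=\tau$. Then $\cM_0(\PGL(n,\C))^\iota$ has more than $2^{n-2}/n$ connected components.
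\end{theorem}

\begin{proof}
With a base point on the oval, $\pi_1(X)$ has generators $\gamma_j,\delta_j,\gamma_j',\delta_j'$, for $1\leq j\leq g/2$, and the relation $\prod[\gamma_j,\delta_j]=\prod[\gamma'_j,\delta'_j]$. The map $\alpha_*$ exchanges primed and unprimed generators.

Let $q$ be the cyclic permutation matrix of size $n$. Let $J$ be one of the $2^{n-1}$ diagonal matrices with entries $\pm1$ and determinant $-1$. Let $Z_J\subset\cN_0(G)^\iota$ consist of the classes for which $(\rho(\gamma_1),\rho(\gamma'_1))$ is conjugate in $\PU(n)$ to $(q,Jq)$. This set is closed.

Put $\eta=e^{\pi\sqrt{-1}/n}$. Since $\eta^n\det J=1$, there is a diagonal unitary matrix $f$ with $fqf^{-1}=\eta Jq$. Then $f^2qf^{-2}=\eta^2q$, so $f$ exchanges $q$ and $Jq$ in $\PU(n)$. Sending the other generators to $1$ gives a fixed point of degree zero. Thus $Z_J$ is non-empty.

Suppose that $u\in\mathrm U(n)$ conjugates $(q,Jq)$ to $(q,J'q)$ in $\PU(n)$. Then $uJu^{-1}=\pm J'$. The matrix $J$ is not invariant under a non-trivial cyclic shift, since such a shift has even order and $J$ has an odd number of entries $-1$. The shifts of $J$ therefore generate the algebra of diagonal matrices, and likewise for $J'$. So $u$ is the product of a diagonal matrix and a power of $q$, and $J'$ is a shift of $\pm J$. It follows that there are at least $2^{n-1}/2n$ disjoint sets $Z_J$.

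No shift takes $J$ to $-J$, because $n/2$ is even. So if $J'=J$, then $u$ is diagonal, and its class in $\PU(n)$ is a power of $f^2$. Consequently, the elements of $\PU(n)$ that exchange $q$ and $Jq$ are the odd powers of $f$.

We show that $Z_J$ is open in the fixed locus. Let fixed representations $\rho_k$ converge to $\rho$, where $(\rho(\gamma_1),\rho(\gamma'_1))=(q,Jq)$. Choose $f_k\in\PU(n)$ conjugating $\rho_k$ to $\rho_k\circ\alpha_*$. After passing to a subsequence, $f_k$ converges to an odd power $f_\infty$ of $f$.

The element $f_k^2$ commutes with $\rho_k(\gamma_1)$. The commutator of their preimages in $\mathrm U(n)$ is an $n$-th root of unity. For large $k$ it equals that of $f_\infty^2$ and $q$, which is primitive. A pair with a given primitive commutator is unique up to conjugacy in $\PU(n)$. After conjugating by elements tending to $1$, we may therefore assume that $\rho_k(\gamma_1)=q$ and $f_k^2=f_\infty^2$. The element $f_\infty^2$ has distinct eigenvalues, so it has finitely many square roots. Hence $f_k=f_\infty$ and $\rho_k(\gamma'_1)=Jq$ for large $k$. This proves openness.

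Each $Z_J$ is thus a non-empty union of components, and the trivial representation lies in none of them.
\end{proof}

\begin{thebibliography}{BCFG}

\bibitem[An]{An} J. E. Andersen, The Witten--Reshetikhin--Turaev invariants of finite order mapping tori I, arXiv:1104.5576.

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{308} (1983), 523--615.

\bibitem[BS]{BS} D. Baraglia and L. P. Schaposnik, Real structures on moduli spaces of Higgs bundles, arXiv:1309.1195.

\bibitem[BCFG]{BCFG} I. Biswas, L. A. Calvo, E. Franco and O. Garc\'ia-Prada, Involutions of the moduli spaces of $G$-Higgs bundles over elliptic curves, arXiv:1612.08364.

\bibitem[BG]{BG} I. Biswas and O. Garc\'ia-Prada, Anti-holomorphic involutions of the moduli spaces of Higgs bundles, arXiv:1401.7236.

\bibitem[BGH1]{BGH1} I. Biswas, O. Garc\'ia-Prada and J. Hurtubise, Pseudo-real principal $G$-bundles over a real curve, arXiv:1502.00563.

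\bibitem[BGH2]{BGH2} I. Biswas, O. Garc\'ia-Prada and J. Hurtubise, Higgs bundles, branes and Langlands duality, arXiv:1707.00392.

\bibitem[Bo]{Bo} A. Borel, Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes, \emph{T\^ohoku Math. J.} \textbf{13} (1961), 216--240.

\bibitem[BFM]{BFM} A. Borel, R. Friedman and J. W. Morgan, Almost commuting elements in compact Lie groups, \emph{Mem. Amer. Math. Soc.} \textbf{157} (2002), no. 747.

\bibitem[dS]{dS} J. de Siebenthal, Sur les groupes de Lie compacts non connexes, \emph{Comment. Math. Helv.} \textbf{31} (1956), 41--89.

\bibitem[GH]{GH} B. H. Gross and J. Harris, Real algebraic curves, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{14} (1981), 157--182.

\bibitem[MW]{MW} S. Mohrdieck and R. Wendt, Twisted conjugacy classes, coadjoint orbits of loop groups and D-branes in the WZW-model, arXiv:math/0303118.

\bibitem[RR]{RR} S. Ramanan and A. Ramanathan, Some remarks on the instability flag, \emph{T\^ohoku Math. J.} \textbf{36} (1984), 269--291.

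\bibitem[SS]{SS} F. Schaffhauser and T. Scognamiglio, Connected components of real loci in moduli spaces of vector and Higgs bundles over a Klein surface, arXiv:2607.20161.

\bibitem[Si]{Si} C. T. Simpson, Moduli of representations of the fundamental group of a smooth projective variety II, \emph{Publ. Math. IH\'ES} \textbf{80} (1994), 5--79.

\bibitem[Su]{Su} H. Sumihiro, Equivariant completion, \emph{J. Math. Kyoto Univ.} \textbf{14} (1974), 1--28.

\end{thebibliography}

\end{document}
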